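\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\ad{\operatorname{ad}}
\def\Span{\operatorname{Span}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\hp{{\mathfrak h}^{\perp}}
\def\m{\mathfrak m}
\def\s{\mathfrak s}
\def\z{\mathfrak z}
\def\R{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Totally geodesic subalgebras of codimension two]{Totally Geodesic Subalgebras of Codimension Two: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cairns, Hini\'c Gali\'c and Nikolayevsky proved that a filiform Lie algebra has a totally geodesic subalgebra of codimension two, for some inner product, exactly when it is the standard filiform algebra. We give a short proof that needs no normal form and no division into cases, and that applies to every nilpotent Lie algebra with two generators. Existence comes from an integration by parts, and uniqueness from two uses of the fact that a nilpotent skew-symmetric operator is zero. We also give short proofs of their bound for subalgebras with invariant orthogonal complement, and of their theorem on a $6$-dimensional example.
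\end{abstract}

\maketitle

\section{Introduction}

Questions about a left-invariant metric on a Lie group can often be settled by linear algebra in the Lie algebra, as in Milnor's study of curvature \cite{Mi}. Totally geodesic subgroups of nilpotent groups were investigated in this way by Eberlein \cite{Eb} in the 2-step case, and by Kerr and Payne \cite{KP} and Cairns, Hini\'c Gali\'c and Nikolayevsky \cite{CHN1,CHN2} in the filiform case. The purpose of this paper is to simplify the proof of the main result of \cite{CHN1}.

Let $\g$ be a \emph{metric} Lie algebra, that is, a Lie algebra with an inner product, and let $\nabla$ be the Levi-Civita connection of the associated left-invariant metric. A subalgebra $\h$ is \emph{totally geodesic} when $\nabla_YZ\in\h$ for all $Y,Z\in\h$. For $X\in\hp$ and $Y,Z\in\h$, Koszul's formula reads $2\langle\nabla_YZ,X\rangle=\langle[X,Y],Z\rangle+\langle[X,Z],Y\rangle$. By polarisation, $\h$ is therefore totally geodesic if and only if
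\begin{equation}\label{E:tg}
\langle[X,Y],Y\rangle=0\quad\text{for all } X\in\hp,\ Y\in\h.
\end{equation}

A nilpotent Lie algebra of dimension $n\geq3$ is \emph{filiform} if $\ad^{n-2}(X)\neq0$ for some element $X$. The \emph{standard} filiform algebra $L_n$ has a basis $\{X_1,\dots,X_n\}$ in which $[X_1,X_i]=X_{i+1}$ for $2\leq i\leq n-1$; here and below, brackets that are not listed are zero. Kerr and Payne \cite[Theorem 6.4]{KP} showed that when this basis is orthonormal, proper totally geodesic subalgebras have dimension at most $n/2$. The main result of \cite{CHN1} is that for other inner products the dimension can reach $n-2$, and that this property characterises $L_n$ among the filiform algebras. We state its two halves separately.

\begin{theorem}\label{T:exist}\cite[Theorem 1.17]{CHN1}
Let $n\geq3$. For a suitable inner product on $L_n$, there is a totally geodesic subalgebra of codimension two.
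\end{theorem}

\begin{theorem}\label{T:unique}
Let $\g$ be a nilpotent metric Lie algebra of dimension $n\geq3$ that is filiform or, more generally, generated by two elements. If $\g$ has a totally geodesic subalgebra of codimension two, then $\g\cong L_n$.
\end{theorem}

The filiform case of Theorem \ref{T:unique} is \cite[Theorem 1.18]{CHN1}. Its proof there rests on Vergne's normal form \cite{Ve}, a description of the elements of maximal nilpotency, a classification in dimension four, and an analysis of the possible degrees of vectors in $\h$ and $\hp$. Theorem \ref{T:exist} is proved there by a calculation in a basis built from binomial coefficients. The sequel \cite{CHN2} quotes both theorems, and we know of no other proofs.

Here Theorem \ref{T:exist} reduces to the identity $2\int_0^1p'p=p(1)^2-p(0)^2$. For Theorem \ref{T:unique} we begin as in \cite[Lemma 3.3]{CHN1}, by placing $\h$ in an ideal $\m$ of codimension one and observing that the normal to $\h$ in $\m$ is central in $\m$. The new step is to let the normal to $\m$ act on the quotient of $\m$ by its centre. This action is both nilpotent and skew-symmetric, so it vanishes, and the theorem follows in a few lines.

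For completeness, we also reprove the other two theorems on filiform algebras in \cite{CHN1}. Neither is needed for the results above.

\begin{theorem}\label{T:half}\cite[Theorem 1.16]{CHN1}
If a proper subalgebra $\h$ of an $n$-dimensional filiform metric Lie algebra satisfies $[\h,\hp]\subseteq\hp$, then $\dim(\h)\leq n/2$.
\end{theorem}

\begin{theorem}\label{T:six}\cite[Theorem 1.19]{CHN1}
Let $\g$ have basis $\{X_1,\dots,X_6\}$ and relations
\[
[X_1,X_i]=X_{i+1}\quad(2\leq i\leq5),\qquad [X_2,X_3]=-X_6.
\]
Whatever the inner product, every proper totally geodesic subalgebra of $\g$ has dimension at most two.
\end{theorem}

Section \ref{S:prel} contains two elementary lemmas, from which Theorem \ref{T:unique} is deduced in Section \ref{S:nil}. Theorem \ref{T:half} is the subject of Section \ref{S:fil}, and the examples of Theorems \ref{T:exist} and \ref{T:six} are in Section \ref{S:ex}. No result of the cited papers is assumed in the proofs.

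Our Lie algebras are real and finite dimensional. We write $\z(\g)$ for the centre of $\g$, and $C^1=\g$, $C^{i+1}=[\g,C^i]$ for its lower central series. For subspaces $A\subseteq B$ of a metric Lie algebra, $B\ominus A$ means $B\cap A^\perp$. We use without comment that if $D$ is a nilpotent operator, then the nonzero vectors among $Y,DY,D^2Y,\dots$ are linearly independent.

\section{Preliminaries}\label{S:prel}

The first lemma collects three textbook facts.

\begin{lemma}\label{L:nil}
Let $\g$ be a nilpotent Lie algebra and let $\s$ be a subalgebra.
\begin{enumerate}[\rm (a)]
\item If $\s\neq\g$, then $\s$ is an ideal of codimension one in some subalgebra of $\g$.
\item If $\s+[\g,\g]=\g$, then $\s=\g$.
\item If $\g$ is filiform, then it is generated by two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the largest $k$ with $C^k\not\subseteq\s$, and take $W\in C^k\setminus\s$. Then $[W,\s]\subseteq C^{k+1}\subseteq\s$, so $\s+\R W$ is the required subalgebra.

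(b) By repeated use of (a), a proper subalgebra lies in an ideal of $\g$ of codimension one, and such an ideal contains $[\g,\g]$.

(c) If $n=\dim(\g)$ and $\ad^{n-2}(X)(Y)\neq0$, then the vectors $\ad^i(X)(Y)$, $1\leq i\leq n-2$, are independent and lie in $[\g,\g]$. So two vectors span $\g$ modulo $[\g,\g]$, and they generate $\g$ by (b).
\end{proof}

Playing nilpotency against skew-symmetry is a familiar device; see for instance \cite{Go}, \cite[Proposition 1.13]{CHN1} and \cite[Lemma 3.5]{CHN2}, the last of which also considers quotients. We use it in the following form.

\begin{lemma}\label{L:key}
Let $\h$ be a totally geodesic subalgebra of a nilpotent metric Lie algebra $\g$. Let $X\in\hp$, and let $A\subseteq B$ be $\ad(X)$-invariant subspaces of $\g$. If $B\ominus A\subseteq\h$, then $[X,B]\subseteq A$.
\end{lemma}

\begin{proof}
The map $\ad(X)$ induces a nilpotent operator $T$ on $B/A$. Identify $B/A$ with $B\ominus A$ by orthogonal projection. For $Y\in B\ominus A$ we have $\langle TY,Y\rangle=\langle[X,Y],Y\rangle=0$ by \eqref{E:tg}, so $T$ is skew-symmetric. Then $T^tT=-T^2$ is symmetric and nilpotent, hence zero, and so $T=0$.
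\end{proof}

\section{Nilpotent Lie algebras}\label{S:nil}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Let $\h$ be totally geodesic of codimension two. By Lemma \ref{L:nil}(a), used twice, there is a codimension one ideal $\m$ of $\g$ in which $\h$ is a codimension one ideal. Choose nonzero vectors $Z\in\m\ominus\h$ and $X\in\m^\perp$. Both lie in $\hp$.

Apply Lemma \ref{L:key} to $Z$, with $A=0$ and $B=\h$. It gives $[Z,\h]=0$, so $Z\in\z(\m)$, and therefore
\[
\m\ominus\z(\m)\subseteq\m\ominus\R Z=\h.
\]
Being the centre of an ideal, $\z(\m)$ is an ideal of $\g$. So we may apply Lemma \ref{L:key} to $X$, with $A=\z(\m)$ and $B=\m$, to obtain
\begin{equation}\label{E:central}
[X,\m]\subseteq\z(\m).
\end{equation}

As $\g$ has two generators, $\dim(\g/[\g,\g])\leq2$. Since $[\g,\g]\subseteq\m$ and $X\notin\m$, there is $Y\in\m$ such that $X,Y$ span $\g$ modulo $[\g,\g]$. Put $Y_i=\ad^i(X)(Y)\in\m$ for $i\geq0$. By \eqref{E:central}, $Y_i\in\z(\m)$ for $i\geq1$, so all the $Y_i$ commute. Hence $\Span(X,Y_0,Y_1,\dots)$ is a subalgebra, and it equals $\g$ by Lemma \ref{L:nil}(b). Thus $X$ and the nonzero $Y_i$ form a basis of $\g$. The relations $[X,Y_i]=Y_{i+1}$ and $[Y_i,Y_j]=0$ are those of $L_n$.
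\end{proof}

\begin{remark}
The inclusion \eqref{E:central} was obtained without any assumption on the number of generators. Some such assumption is needed for the theorem, since any nilpotent metric Lie algebra is totally geodesic in its orthogonal direct sum with $\R^2$.
\end{remark}

\section{Filiform Algebras}\label{S:fil}

Theorem \ref{T:half} requires one fact about the structure of filiform algebras. It is a consequence of Vergne's work, and the proof below is a condensed form of her argument \cite[Proposition 5]{Ve}; see also the appendix of \cite{CHN1}.

\begin{lemma}\label{L:long}
Let $\g$ be filiform of dimension $n$, and let $r$ be whichever of $n-3$ and $n-2$ is odd. There is a hyperplane $\m\supseteq[\g,\g]$ such that $\ad^r(P)(Q)\neq0$ for all $P\in\g\setminus\m$ and $Q\in\m\setminus[\g,\g]$.
\end{lemma}

\begin{proof}
Choose $X,Y$ with $\ad^{n-2}(X)(Y)\neq0$. Then $C^{n-1}\neq0$, and $\dim(C^1/C^2)\geq2$ by Lemma \ref{L:nil}(b). Counting dimensions, we find that $\dim(C^1/C^2)=2$, that $\dim(C^i/C^{i+1})=1$ for $2\leq i\leq n-1$, and that $C^n=0$. We work in the graded Lie algebra $\bigoplus_iC^i/C^{i+1}$. Let $x,y\in C^1/C^2$ be the classes of $X,Y$, and let $D=\ad(x)$. Then $x,y$ are independent, $D^jy$ spans the component of degree $j+1$ for $j\geq1$, and $D^jy=0$ exactly when $j\geq n-1$. After subtracting a multiple of $x$ from $y$, we may assume that $[y,Dy]=0$.

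Put $w_j=[y,D^jy]$, so that $w_0=w_1=0$. We claim that $w_j=0$ for all $j<r$. Suppose that $j$ is the least index with $w_j\neq0$. Then $j\geq2$ and $w_j=\alpha D^{j+1}y$ with $\alpha\neq0$. From $Dw_{j-1}=0$ we get $w_j=-[Dy,D^{j-1}y]$. As $y$ commutes with $Dy$ and with $D^{j-1}y$, it commutes with $w_j$, which says that $w_{j+1}=0$. Next, iterating the rule $[Du,v]=D[u,v]-[u,Dv]$ gives
\[
-w_k=[D^ky,y]=\sum_{i=0}^k(-1)^{k-i}\binom ki D^iw_{k-i}.
\]
For $k=j$ this shows that $j$ is odd. For $k=j+1$ it shows that $Dw_j=0$, so $D^{j+2}y=0$ and $j\geq n-3$. Hence $j\geq r$, proving the claim.

Let $\m$ be the preimage of $\R y$ in $\g$. The classes of $P$ and $Q$ are $ax+by$ and $cy$, with $a,c\neq0$. By the claim, the class of $\ad^r(P)(Q)$ in degree $r+1$ is $a^rc\,D^ry$, which is nonzero.
\end{proof}

The two counts in the next proof are taken from \cite[Section 4]{CHN1}. With Lemma \ref{L:long} in hand, they cover all cases.

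\begin{proof}[Proof of Theorem \ref{T:half}]
Let $\g$ be the ambient algebra, and take $r$ and $\m$ from Lemma \ref{L:long}.

First suppose that there is $P\in\hp\setminus\m$. By the lemma, $\ad(P)$ has rank at least $r$. Its kernel contains $P\notin\h$, and so meets $\h$ in dimension at most $n-r-1$. Moreover $[P,\h]$ lies in $\hp\cap\m$, which has dimension $n-\dim(\h)-1$. Adding these, we obtain $2\dim(\h)\leq2n-r-2$. The right side is $n$ when $n$ is odd, and $n+1$ when $n$ is even. In both cases $2\dim(\h)\leq n$.

Now suppose that $\hp\subseteq\m$. Then there is $P\in\h\setminus\m$. As $\h$ is proper, Lemma \ref{L:nil}(b) provides $Q\in\hp\setminus[\g,\g]$. The vectors $\ad^i(P)(Q)$, $0\leq i\leq r$, are independent and lie in $\hp$. So $\dim(\h)\leq n-r-1$, which is $1$ for odd $n\geq3$ and $2$ for even $n\geq4$.
\end{proof}

\section{Examples}\label{S:ex}

\begin{proof}[Proof of Theorem \ref{T:exist}]
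We use the classical model of $L_n$. Let $\m$ be the space of real polynomials in $t$ of degree at most $n-2$, regarded as an abelian Lie algebra, and let $\g=\R X\ltimes\m$ with $[X,p]=p'$. The basis $X_1=X$, $X_i=t^{n-i}/(n-i)!$ for $2\leq i\leq n$, identifies $\g$ with $L_n$. Take $X$ to be a unit vector orthogonal to $\m$, and set
\[
\langle p,q\rangle=\int_0^1p(t)q(t)\,dt,\qquad \h=\{p\in\m: p(0)=p(1)\}.
\]
Since $t\in\m\setminus\h$, the abelian subalgebra $\h$ has codimension two in $\g$. For $a\in\R$, $q\in\m$ and $p\in\h$,
\[
\langle[aX+q,p],p\rangle=a\int_0^1p'(t)p(t)\,dt=\frac a2\big(p(1)^2-p(0)^2\big)=0.
\]
So \eqref{E:tg} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:six}]
Put $\g_k=\Span(X_k,\dots,X_6)$. These are ideals of $\g$. For every $P\notin\g_2$ we have $[P,\g_k]=\g_{k+1}$ for $k\geq2$. So $\ad(P)$ acts on $\g_2$ as a single Jordan block, and its nonzero invariant subspaces there are the $\g_k$. Suppose that $\h$ is a proper totally geodesic subalgebra with $\dim(\h)\geq3$.

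We first show that $\h\subseteq\g_2$. If $P\in\h\setminus\g_2$, then $\h\cap\g_2$ is $\ad(P)$-invariant, so $\h=\R P+\g_k$ with $3\leq k\leq5$. Take a nonzero vector $Z\in(\R P+\g_{k-1})\ominus\h$, and write $Z=aP+W$ with $W\in\g_{k-1}\setminus\g_k$. Then $[Z,\h]\subseteq\g_k\subseteq\h$, so $[Z,\h]=0$ by Lemma \ref{L:key}. But $[Z,P]=[W,P]\neq0$, a contradiction.

Thus a nonzero vector $X\in\g_2^\perp$ lies in $\hp$. As $[X,\g_2]\not\subseteq\g_4$ and $[X,\g_4]\not\subseteq\g_6$, Lemma \ref{L:key} yields the following obstruction, which is also used in \cite{CHN1}:
\begin{equation}\label{E:planes}
\g_2\ominus\g_4\not\subseteq\h,\qquad\g_4\ominus\g_6\not\subseteq\h.
\end{equation}
For $U,Y\in\g_2$ write $[U,Y]=\omega(U,Y)X_6$. The form $\omega$ descends to a nondegenerate skew-symmetric form on the plane $\g_2/\g_4$.

Suppose that $X_6$ is orthogonal to $\h$. Since $\h$ is a subalgebra, $\omega(\h,\h)=0$, so the image of $\h$ in $\g_2/\g_4$ has dimension at most one. Then $\h\cap\g_4$ has dimension at least two and is orthogonal to $X_6$. It therefore equals $\g_4\ominus\g_6$, contrary to \eqref{E:planes}.

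So the linear form $\langle X_6,\cdot\rangle$ is nonzero on $\h$. Let $N=\g_2\ominus\h$. By \eqref{E:tg}, $\omega(U,Y)\langle X_6,Y\rangle=0$ for all $U\in N$ and $Y\in\h$, and hence $\omega(N,\h)=0$. The images of $N$ and $\h$ together span the plane $\g_2/\g_4$ and are $\omega$-orthogonal, so one of them is zero. If $\h\subseteq\g_4$, then $\h=\g_4$ by dimension. If $N\subseteq\g_4$, then $\h\supseteq\g_2\ominus\g_4$. Both conclusions contradict \eqref{E:planes}.
\end{proof}

\end{document}
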